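\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pr}{\pi_{\scriptscriptstyle M}}
\newcommand{\push}{(\pr)_*}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Helicoids in $M\times\R$ and Minimal Varieties of Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A10 (primary), 53C42, 49Q20 (secondary).}
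\keywords{helicoid -- product space -- min-max -- stationary varifold.}

\begin{abstract}
Let $M^n$ be a closed Riemannian manifold, $2\le n\le 6$. With no symmetry assumption, we prove that $M\times\R$ contains helicoids of every sufficiently small period $a$. These are properly embedded periodic minimal hypersurfaces which have vertical points and project onto $M$ with odd degree, and whose area per period exceeds the volume of $M$ by an amount of exact order $a^2|\log a|$. We show that, as $a\to0$, their axes subconverge to the support of a nonzero stationary rectifiable varifold of codimension two in $M$, away from which the helicoids converge smoothly to the horizontal foliation. Allowing larger area, the number of noncongruent helicoids of period $a$ tends to infinity. Finally, we prove that every strictly stable null-homologous minimal submanifold of codimension two of an oriented $M$ is a limit of axes of helicoids, with multiplicity one.
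\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with two questions about a product $M\times\R$, where $M^n$ is a closed Riemannian manifold. Does it contain minimal hypersurfaces which behave like the helicoid of $\R^3$? If so, which subsets of $M$ can serve as their axes?

The known helicoids owe their existence to symmetry. This is the case for those of $\s^2\times\R$ (see Rosenberg \cite{rosenberg} and Meeks--Rosenberg \cite{meeks-rosenberg}), for their higher genus versions \cite{htw}, and for the twisted cones of Choe and Hoppe \cite{choe-hoppe}; see \cite{ttww} for recent work in higher codimension. De Lima and Roitman \cite{delima-roitman} posed the problem of constructing helicoids in $M\times\R$ for an arbitrary $M$. Their vertical helicoids are required to have minimal horizontal sections, and their examples come from one-parameter groups of isometries or from special harmonic functions. General existence theorems, such as Song's \cite{song}, give no information here, since the slices of $M\times\s^1$ are already infinitely many.

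We drop the condition on the horizontal sections and retain the global picture of the helicoid. Divided by its smallest vertical period, the standard helicoid is a single graph over the plane, except over one point, where it is vertical. Accordingly, by a \emph{helicoid of period $a$} we mean a closed connected embedded minimal hypersurface of $M\times\R/a\Z$ which projects onto $M$ with odd degree and has vertical points, or its lift to $M\times\R$. Its \emph{axis} is the projection of the set of vertical points, and its \emph{excess} is its area per period minus the volume of $M$.

We prove that \emph{for every closed $M$ of dimension $2\le n\le6$ and every sufficiently small $a$, there is a helicoid of period $a$ whose excess is of order $a^2|\log a|$}. No helicoid has an excess of smaller order. Moreover, the number of noncongruent helicoids of period $a$ tends to infinity as $a\to0$ (Theorem \ref{th-existence}).

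As for the axes, we show that \emph{for any sequence of helicoids with $a\to 0$ and excess $O(a^2|\log a|)$, the axes subconverge to the support $S$ of a nonzero stationary rectifiable $(n-2)$-varifold of $M$}. The helicoids converge smoothly to the horizontal foliation away from $S\times\R$, and their curvature blows up over every point of $S$ (Theorem \ref{th-limit}). In dimension three, this is the picture of the Colding--Minicozzi lamination theorem \cite{colding-minicozzi,meeks} and of the multiple helicoids of Traizet and Weber \cite{traizet-weber}, where the axes are vertical lines. In higher dimensions the axes have a geometry of their own, and it is that of minimal varieties. In the opposite direction, we prove that \emph{every strictly stable null-homologous minimal submanifold of codimension two of an oriented $M$ is a limit of axes} (Theorem \ref{th-prescribed}).

Our starting observation is that the excess of a mod $2$ cycle in $M\times\R/a\Z$ behaves like a Ginzburg--Landau energy on $M$. Mod $2$ coefficients are natural because it is the one-sided quotient of the helicoid which is stable (see \cite{ros}). Several of our arguments are modeled on that theory. The decay estimate follows the scheme of Lin--Rivi\`ere \cite{lin-riviere} and Bethuel--Brezis--Orlandi \cite{bbo}, and the identification of the limit follows Ambrosio--Soner \cite{ambrosio-soner}. The sweepouts adapt those of Stern \cite{stern}. The last theorem has its counterpart in Montero--Sternberg--Ziemer \cite{msz}; see also De Philippis--Pigati \cite{dephilippis-pigati}. We do not prove that the limit varifold has integer multiplicity in general, and for the Ginzburg--Landau equation this can fail \cite{pigati-stern}.

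In Section \ref{sec-prelim} we fix notation and introduce the excess measure. Section \ref{sec-lemmas} contains the basic estimates. Helicoids are defined in Section \ref{sec-axes}, where the limits of their axes are described. They are constructed by min-max in Section \ref{sec-minmax}, and with a prescribed axis in Section \ref{sec-prescribed}.

\section{Preliminaries}\label{sec-prelim}

From now on, $M$ is a closed connected Riemannian manifold of dimension $n\ge2$, with volume measure $\vol$ and geodesic balls $B_r(x)$. We fix a small radius $r_0>0$, less than its injectivity radius. The letters $c,C$ denote positive constants which depend only on $M$. We write $\s_a=\R/a\Z$ and always assume $0<a\le a_0$, where $a_0=a_0(M)$ will be decreased finitely many times.

Let $\pr:M\times\s_a\to M$ be the projection, and let $\Sigma\subset M\times\s_a$ be an $n$-rectifiable set of finite area $|\Sigma|$. Its unit normal $N$, its angle function $\Theta=\langle N,\partial_t\rangle$ and the horizontal field $N^h=N-\Theta\partial_t$ are defined almost everywhere, up to a common sign. If $m(x)$ is the number of points of $\Sigma$ over $x\in M$, the area formula gives
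\begin{equation}\label{eq-area}
\push(|\Theta|\,\HH^n|_\Sigma)=m\vol.
\end{equation}
We say that $\Sigma$ is \emph{odd} if $m$ is odd almost everywhere. For a closed embedded hypersurface, this means that $\pr|_\Sigma$ has degree one mod $2$.

To an odd $\Sigma$ we associate the following measures on $M$:
\begin{align*}
\mu&:=\push(\HH^n|_\Sigma)-\vol=\push\big((1-|\Theta|)\,\HH^n|_\Sigma\big)+(m-1)\vol,\\
\sigma&:=\push(N^h\otimes N^h\,\HH^n|_\Sigma),\\
\varrho&:=2\mu-\tr\sigma=\push\big((1-|\Theta|)^2\,\HH^n|_\Sigma\big)+2(m-1)\vol.
\end{align*}
All three are nonnegative, $\sigma$ being tensor-valued. In particular, $\tr\sigma\le2\mu$ and $\varrho\le2\mu$. We call $\mu$ the \emph{excess measure}, and
\[
E(\Sigma):=\mu(M)=|\Sigma|-\vol(M)
\]
the \emph{excess} of $\Sigma$. Treating separately the points where $1-|\Theta|\ge\theta$ and those where $1-|\Theta|<\theta\le2\theta|\Theta|$, we get from \eqref{eq-area} that
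\begin{equation}\label{eq-murho}
\mu\le\theta^{-1}\varrho+2\theta\vol\qquad\forall\,\theta\in(0,1/2].
\end{equation}
Where $\Sigma$ is the graph of a single function $u$ with $|du|\le1$, the densities of $\mu$ and $\varrho$ are comparable to $|du|^2$ and $|du|^4$, respectively.

We will use Allard's compactness, regularity and rectifiability theorems as presented in \cite{simon}, and basic facts on $BV$ functions from \cite{afp}.

\section{Basic Lemmas}\label{sec-lemmas}

\begin{lemma}\label{lem-area}
There is $c_1=c_1(M)>0$ such that every closed minimal hypersurface of $M\times\s_a$ has area at least $c_1a$.
\end{lemma}

\begin{proof}
By the monotonicity formula, its lift to $M\times\R$ has area at least $c$ in a ball of radius $r_0$ centered at one of its points. This ball meets at most $C/a$ periods.
\end{proof}

In the rest of this section, $\Sigma$ is an odd closed embedded minimal hypersurface of $M\times\s_a$. Our first task is to show that its excess measure scales like the area of a minimal variety of dimension $n-2$.

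\begin{lemma}\label{lem-monotone}
For every vector field $X$ on $M$,
\begin{equation}\label{eq-stationary}
\int\dv X\,d\mu=\int\langle\nabla X,d\sigma\rangle.
\end{equation}
Furthermore, there is $\kappa=\kappa(M)\ge 0$ such that the functions
\[
e(x,r):=\exp(\kappa r^2)\,r^{2-n}\mu(B_r(x)),\qquad p(x,r):=r^{2-n}\varrho(B_r(x))
\]
satisfy
\begin{equation}\label{eq-monotone}
e(x,r)-e(x,s)\ge\int_s^rp(x,\tau)\,\frac{d\tau}{\tau},\qquad 0<s<r\le r_0.
\end{equation}
\end{lemma}

\begin{proof}
Regarding $X$ as a horizontal field, we have $\dv_\Sigma X=\dv X-\langle\nabla_{N^h}X,N^h\rangle$. The integral of this function over $\Sigma$ vanishes, and so does the integral of $\dv X$ over $M$. Subtracting, we get \eqref{eq-stationary}.

Let $\ell=\dist(x,\cdot)$ and $\varphi_r=\varphi(\ell/r)$, where $\varphi$ is a nonincreasing cutoff function which vanishes on $[1,\infty)$. Take $X=\varphi_r\,\ell\nabla\ell$. Since $\nabla(\ell\nabla\ell)=I+O(\ell^2)$, $\varphi'\le0$, $\sigma\ge0$ and $\tr\sigma=2\mu-\varrho$, equality \eqref{eq-stationary} yields
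\[
r\frac{d}{dr}\int\varphi_r\,d\mu\ge(n-2-Cr^2)\int\varphi_r\,d\mu+\int\varphi_r\,d\varrho.
\]
Take $\kappa=C/2$, integrate in $r$, and let $\varphi$ increase to the indicator function of $[0,1)$.
\end{proof}

\begin{lemma}\label{lem-graph}
There is $\epsilon_0=\epsilon_0(M)>0$ such that, if $\varrho(B_{2a}(x))\le\epsilon_0a^n$, then the part of $\Sigma$ over $B_a(x)$ is the graph of a single function $u$ with $|du|\le1$.
\end{lemma}

\begin{proof}
Otherwise, there are counterexamples with $a\to0$ and $a^{-n}\varrho(B_{2a})\to0$. By \eqref{eq-murho}, we also have $a^{-n}\mu(B_{2a})\to0$. After a dilation by $1/a$, they subconverge to a stationary integral varifold in $D\times\s_1$, where $D\subset\R^n$ is the ball of radius $2$. Its tangent planes are horizontal, and its weight projects to the Lebesgue measure of $D$. By stationarity, the weight is the product of the Lebesgue measure with a probability measure on $\s_1$. By integrality, the latter is a point mass. So the limit is one slice with multiplicity one. Allard's theorem now gives smooth convergence as single graphs over the unit ball, a contradiction.
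\end{proof}

We call $x$ a \emph{core point} if $\varrho(B_{2a}(x))>\epsilon_0a^n$, and denote the set of core points by $\mathscr C$. Over a neighborhood of $M\setminus\mathscr C$, the hypersurface $\Sigma$ is the graph of an $\s_a$-valued function $u$ with $|du|\le1$. Set
\[
\mathscr B:=\{z\in M\,;\,\dist(z,\mathscr C)\le2a\}.
\]
For $z\in\mathscr B$, one has $\varrho(B_{5a}(z))>\epsilon_0a^n$. Integrating this inequality in $z$ and then using \eqref{eq-murho}, we obtain
\begin{equation}\label{eq-core}
(\vol+\mu)(\mathscr B\cap B_s(y))\le C\varrho(B_{6s}(y)),\qquad y\in M,\quad a\le s\le r_0/6.
\end{equation}

\begin{lemma}\label{lem-decay}
For $100a\le r\le r_0$ and $0<\delta\le1/200$, one has
\[
e(x,\delta r)\le C\delta^2e(x,r)+C\delta^{2-n}\Big[\big(r^4+a^{-2}p(x,r)\big)e(x,r)+p(x,r)\Big].
\]
\end{lemma}

\begin{proof}
Set $R=r/100$. We work in normal coordinates on $B_R=B_R(x)$, with the Euclidean derivatives and Laplacian. Let $\chi$ be a function with values in $[0,1]$ and Lipschitz constant at most $1/a$, which vanishes within distance $a$ of $\mathscr C$ and equals $1$ outside $\mathscr B$. Define $\omega=\chi\,du$, extended by zero.

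The minimal surface equation reads $\partial_ib_i=0$, where
\[
b_i=\frac{\sqrt{\det g}\,g^{ij}u_j}{\sqrt{1+|du|_g^2}},\qquad|b-du|\le C(r^2|du|+|du|^3).
\]
Hence, with $F=\chi(du-b)$,
\[
\partial_i\omega_i=\chi_ib_i+\partial_iF_i,\qquad\partial_i\omega_k-\partial_k\omega_i=\chi_iu_k-\chi_ku_i.
\]
It follows that, in the sense of distributions,
\[
\Delta\omega_k=\partial_if_{ik}+\partial_k\partial_iF_i,\qquad|f_{ik}|\le Ca^{-1}\mathbf 1_{\mathscr B}.
\]
Let $\mathcal G$ be the fundamental solution of $\Delta$. On $B_R$ we can write $\omega=\omega^0+\omega'+\omega''$, where
\[
\omega'_k=\partial_i\mathcal G*(f_{ik}\mathbf 1_{B_R}),\qquad\omega''_k=\partial_k\partial_i\mathcal G*(F_i\mathbf 1_{B_R}),
\]
and $\omega^0$ has harmonic components. By Plancherel's theorem,
\begin{equation}\label{eq-omega2}
\int_{B_R}|\omega''|^2\le C\int_{B_R}|F|^2\le C\big(r^4\mu(B_r)+\varrho(B_r)\big).
\end{equation}

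To estimate $\omega'$, we use the elementary inequality
\[
\int_{B_R}|w-y|^{1-n}|w-z|^{1-n}dw\le C\int_{|y-z|}^{4R}s^{1-n}ds,\qquad y,z\in B_R.
\]
With Fubini's theorem, it gives
\[
\int_{B_R}|\omega'|^2\le\frac C{a^2}\int_{\mathscr B\cap B_R}\int_0^{4R}s^{1-n}\vol(\mathscr B\cap B_{2s}(y))\,ds\,dy.
\]
The range $s\le a$ contributes at most $Ca^2$ to the inner integral. By \eqref{eq-core} and \eqref{eq-monotone}, the range $s\ge a$ contributes at most
\[
C\int_a^{4R}s^{1-n}\varrho(B_{12s}(y))\,ds\le Ce(y,48R)\le Ce(x,r).
\]
Applying \eqref{eq-core} once more, we get
\begin{equation}\label{eq-omega1}
\int_{B_R}|\omega'|^2\le C\varrho(B_r)\big(1+a^{-2}e(x,r)\big).
\end{equation}

Since $\omega^0$ is harmonic, $\int_{B_{\delta r}}|\omega^0|^2\le C\delta^n\int_{B_R}|\omega^0|^2$. Also, $\int_{B_R}|\omega|^2\le C\mu(B_r)$. Therefore,
\[
\int_{B_{\delta r}}|\omega|^2\le C\delta^n\mu(B_r)+C\int_{B_R}\big(|\omega'|^2+|\omega''|^2\big).
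\]
Finally, $\omega=du$ outside $\mathscr B$, so that \eqref{eq-core} yields
\[
\mu(B_{\delta r})\le C\int_{B_{\delta r}}|\omega|^2+C\varrho(B_r).
\]
Insert \eqref{eq-omega2} and \eqref{eq-omega1}, and divide by $(\delta r)^{n-2}$.
\end{proof}

\begin{proposition}\label{prop-log}
There are positive constants $c,\Lambda,r_1$, depending only on $M$, such that every core point $x$ satisfies
\[
\mu(B_r(x))\ge c\,r^{n-2}a^2\log(r/a),\qquad\Lambda a\le r\le r_1.
\]
\end{proposition}

\begin{proof}
We omit $x$ from the notation. Since $\mu\ge\varrho/2$ and $e$ is nondecreasing, there is $c_0>0$ such that $e(s)\ge c_0a^2$ for $2a\le s\le r_0$. With the constant $C$ of Lemma \ref{lem-decay}, choose successively $\delta\le 1/200$, $r_1\le r_0$ and $\eta>0$ so that
\[
C\delta^2\le\tfrac18,\qquad C\delta^{2-n}r_1^4\le\tfrac18,\qquad C\delta^{2-n}(1+c_0^{-1})\eta\le\tfrac14.
\]
Let $2a/\delta\le s\le r_1/2$. If $p(s)\le\eta a^2$, then Lemma \ref{lem-decay} gives $e(\delta s)\le e(s)/2$, and so $e(s)-e(\delta s)\ge c_0a^2/2$. If $p(s)>\eta a^2$, then \eqref{eq-monotone} gives $e(2s)-e(s)\ge2^{2-n}(\log2)\eta a^2$. In both cases,
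\[
e(2s)-e(\delta s)\ge ca^2.
\]
For $\Lambda$ large, the interval $[2a,r]$ contains at least $c\log(r/a)$ nonoverlapping intervals of the form $[\delta s,2s]$. Adding up the corresponding inequalities, we get the result.
\end{proof}

\section{Helicoids in $M\times\R$ and Their Axes}\label{sec-axes}

\begin{definition}
The \emph{axis} of a hypersurface $\Sigma\subset M\times\s_a$ is the set $\pr(\{\Theta=0\})$. A \emph{helicoid of period $a$} is a closed connected embedded minimal hypersurface of $M\times\s_a$ which is odd and has nonempty axis. We give the same name to its preimage in $M\times\R$, which is properly embedded.
\end{definition}

\begin{remark}
A helicoid is neither horizontal nor a vertical cylinder. By the maximum principle, no component of its preimage is compact. So each component is periodic, and meets every slice $M\times\{t\}$.
\end{remark}

\begin{example}\label{ex-model}
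Let $f:M\to\C$ be a smooth function having $0$ as a regular value, and set $\Gamma=f^{-1}(0)$. Then
\[
\Sigma^f:=\{(x,t)\in M\times\s_a\,;\,\re(f(x)e^{-i\pi t/a})=0\}
\]
is an odd hypersurface with axis $\Gamma$. Over $M\setminus\Gamma$, it is the graph of $(a/\pi)\arg f+a/2$. If $df$ is conformal on the normal bundle of $\Gamma$, then $|d\arg f|=1/\dist(\cdot,\Gamma)+O(1)$, and integration in normal coordinates gives
\begin{equation}\label{eq-model}
E(\Sigma^f)=\frac{a^2|\log a|}{\pi}\,\HH^{n-2}(\Gamma)+O(a^2).
\end{equation}
In general, $\Sigma^f$ is not minimal. It is minimal for $f=x_1+ix_2$ on $\s^n$, and for $f=\sum z_j^2$ on an odd-dimensional sphere. These are the twisted equators and twisted Clifford tori of \cite{delima-roitman}.
\end{example}

By Lemma \ref{lem-graph}, the axis consists of core points. Hence, Proposition \ref{prop-log} shows that the order of the excess in \eqref{eq-model} is the smallest possible.

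\begin{corollary}\label{cor-gap}
Every helicoid of period $a\le a_0$ has excess at least $c\,a^2|\log a|$.
\end{corollary}

Our first theorem describes the helicoids whose excess has this order. It holds in every dimension $n\ge2$.

\begin{theorem}\label{th-limit}
Let $\Sigma_j\subset M\times\s_{a_j}$ be odd closed embedded minimal hypersurfaces with excess measures $\mu_j$. Assume that $a_j\to0$ and that $E(\Sigma_j)\le K\lambda_j^2$, where $\lambda_j=a_j|\log a_j|^{1/2}$. Then there exist a harmonic $1$-form $h$ and a stationary rectifiable $(n-2)$-varifold $V$ in $M$, whose density lies between $c$ and $CK$ on its support $S$, such that the following hold along a subsequence:
\begin{itemize}
\item[\rm i)] $\lambda_j^{-2}\mu_j\to\|V\|+\frac12|h|^2\vol$ as measures.
\item[\rm ii)] The axes of $\Sigma_j$ converge to $S$ in the Hausdorff sense. In particular, $V\ne0$ if the $\Sigma_j$ are helicoids.
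\item[\rm iii)] Over any compact subset of $M\setminus S$, the hypersurface $\Sigma_j$ is eventually the graph of a single $\s_{a_j}$-valued function $u_j$, and $\lambda_j^{-1}du_j\to h$ smoothly. So the preimages of $\Sigma_j$ converge to the horizontal foliation of $(M\setminus S)\times\R$.
\item[\rm iv)] For all $x\in S$ and $r>0$, the supremum over $\pr^{-1}(B_r(x))$ of the norm of the shape operator of $\Sigma_j$ tends to infinity.
\end{itemize}
\end{theorem}

\begin{proof}
Passing to a subsequence, we can assume that $\lambda_j^{-2}\mu_j\to\mu_\infty$, that $\lambda_j^{-2}\sigma_j\to\sigma_\infty$, and that the closures of the core sets converge to a compact set $S$, possibly empty. By Lemma \ref{lem-monotone} and Proposition \ref{prop-log}, for $r\le r_1$,
\begin{equation}\label{eq-density}
\mu_\infty(B_r(x))\le CKr^{n-2}\quad\forall x\in M,\qquad\mu_\infty(B_r(x))\ge c\,r^{n-2}\quad\forall x\in S.
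\end{equation}
In particular, $\HH^{n-2}(S)<\infty$.

To prove (ii), recall first that the axes consist of core points. Conversely, suppose that a small ball $B_r(x)$ misses the axes along a subsequence. Over this ball, $\Sigma_j$ is a covering. It has one sheet for large $j$, since $(m-1)\vol\le\mu_j$. So it is the graph of a function $u_j$, which we lift to a real function with mean zero. We have
\[
\int_{B_r(x)}\Big(\sqrt{1+|du_j|^2}-1\Big)\to0.
\]
Thus, the graphs of the $u_j$ converge as varifolds to $B_r(x)\times\{0\}$ with multiplicity one and no loss of mass. By Allard's theorem, $du_j\to0$ smoothly on $B_{r/2}(x)$. Hence $B_{r/4}(x)$ eventually contains no core points, and $x\notin S$. This proves (ii).

The same argument applies to any small ball disjoint from $S$. There, $u_j/\lambda_j$ is bounded in $W^{1,2}$ on smaller balls, and it solves the linear equation
\[
\dv\big((1+|du_j|^2)^{-1/2}\nabla w\big)=0,
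\]
whose coefficient tends smoothly to $1$. So, along a subsequence, $du_j/\lambda_j$ converges smoothly on $M\setminus S$ to a closed and coclosed form $h\in L^2$. A compact set of finite $\HH^{n-2}$ measure has zero capacity \cite[Section 4.7]{evans-gariepy}. Therefore, $h$ is weakly closed and coclosed on $M$, and hence it is smooth and harmonic. This proves (iii).

On $M\setminus S$, we have $\mu_\infty=\frac12|h|^2\vol$ and $\sigma_\infty=h\otimes h\vol$. Since $h$ is harmonic, this pair of measures satisfies \eqref{eq-stationary} on all of $M$. So does the pair $(\mu_\infty,\sigma_\infty)$. Write $\nu=\mu_\infty|_S$ and $\sigma_\infty|_S=Q\nu$, where $Q\ge0$ and $\tr Q\le2$. By subtraction,
\begin{equation}\label{eq-limit}
\int\langle I-Q,\nabla X\rangle\,d\nu=0
\end{equation}
for all vector fields $X$ on $M$. Also, $\nu$ satisfies \eqref{eq-density} for small $r$, with a smaller $c$.

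Let $x\in S$ be a Lebesgue point of $Q$ with respect to $\nu$. The blow-ups of $\nu$ at $x$, normalized by $r^{2-n}$, subconverge to a nonzero measure $\tau$ on $T_xM$ such that $\tau(B_R)\le CKR^{n-2}$ for all $R>0$. By \eqref{eq-limit}, $\tau$ is invariant under translations by the image of $I-Q(x)$. The growth bound forces this image to have dimension at most $n-2$. So $1$ is an eigenvalue of $Q(x)$ of multiplicity at least two. Since $Q(x)\ge0$ and $\tr Q(x)\le2$, it follows that $I-Q(x)$ is an orthogonal projection of rank $n-2$.

Thus, $\nu$ and the planes $\ker Q$ define an $(n-2)$-varifold $V$, which is stationary by \eqref{eq-limit}. Its density is positive on $S$, so it is rectifiable by Allard's rectifiability theorem. (For $n=2$, the set $S$ is finite and there is nothing to prove.) This gives (i).

Finally, suppose that (iv) fails along a subsequence. By (ii), $\Sigma_j$ has a vertical point over $B_{r/2}(x)$. The curvature bound gives a disc around a lift of this point to $M\times\R$, of area bounded below, on which $|\Theta|\le1/2$ and the height varies by at most $1$. Such a disc meets at most $2/a_j$ periods. Hence $E(\Sigma_j)/a_j$ is bounded away from zero, contrary to our assumption.
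\end{proof}

\section{Existence of Helicoids}\label{sec-minmax}

In this section, we prove our main result.

\begin{theorem}\label{th-existence}
Let $M^n$ be a closed connected Riemannian manifold, $2\le n\le6$. Then:
\begin{itemize}
\item[\rm i)] For every sufficiently small $a>0$, there is a helicoid $\Sigma_a$ of period $a$ in $M\times\R$ such that
\[
c\,a^2|\log a|\le E(\Sigma_a)\le Ca^2|\log a|.
\]
In particular, as $a\to0$, the axes of $\Sigma_a$ subconverge to the support of a nonzero stationary rectifiable $(n-2)$-varifold of $M$.
\item[\rm ii)] For every integer $l\ge1$ and every sufficiently small $a>0$, depending on $l$, there are at least $l$ pairwise noncongruent helicoids of period $a$ in $M\times\R$.
\end{itemize}
\end{theorem}

\subsection{Odd Cycles}
Let $\mathscr V$ be the set of functions $v\in BV(M\times\s_{2a};\{\pm1\})$ such that
\[
v(x,t+a)=-v(x,t),
\]
endowed with the $L^1$ distance. The jump set of $v$ descends to a rectifiable mod $2$ cycle $\Sigma_v\subset M\times\s_a$. It is odd, because $v$ changes sign an odd number of times per period on almost every vertical line. We write $E(v)=E(\Sigma_v)$.

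For $v,v'\in\mathscr V$, the cycle $\Sigma_v+\Sigma_{v'}$ bounds the set $\{v\ne v'\}$. So the cycles $\Sigma_v$ are precisely those in the mod $2$ homology class $\mathscr Z$ of a slice. By the constancy theorem and Almgren's isoperimetric lemma \cite{almgren}, $\mathscr Z$ is open and closed in the flat topology, and $v\mapsto\Sigma_v$ is a double covering of $\mathscr Z$ with deck transformation $v\mapsto-v$.

To each $v\in\mathscr V$ we associate the complex function
\[
U_v(x):=\frac{\pi}{2a}\int_0^av(x,t)\,e^{i\pi t/a}dt,\qquad x\in M.
\]
The map $v\mapsto U_v\in L^1(M;\C)$ is continuous and odd, and a vertical translation of $v$ multiplies $U_v$ by a unit constant. We have $|U_v|\le1$, and $|U_v|=1$ almost everywhere on $\{m=1\}$. Differentiation under the integral sign gives
\begin{equation}\label{eq-DU}
|DU_v|\le\frac\pi a\,\push(|N^h|\,\HH^n|_{\Sigma_v}).
\end{equation}

The next lemma says that minimal graphs are local minimizers mod $2$. Its proof is the usual penalization argument (cf.\ \cite{white,inauen-marchese}).

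\begin{lemma}\label{lem-localmin}
Assume that $\Sigma_{v_0}$ is the graph of a smooth solution $u:M\to\s_a$ of the minimal surface equation. Let $\mathbf d(v)$ be the $L^1$ distance from $v\in\mathscr V$ to the set of vertical translates of $v_0$. Then there is $\delta>0$ such that $E(v)>E(v_0)$ whenever $0<\mathbf d(v)\le\delta$.
\end{lemma}

\begin{proof}
Extend the unit normal of the jump set of $v_0$ to a smooth field of norm at most one. By the divergence theorem and translation invariance, there is $\Lambda_0>0$ such that
\[
E(v)\ge E(v_0)-\Lambda_0\mathbf d(v)\qquad\forall v\in\mathscr V.
\]
Suppose that $0<\mathbf d(v_j)\to0$ and $E(v_j)\le E(v_0)$. Let $w_j$ minimize the functional $E(w)+2\Lambda_0|\mathbf d(w)-\mathbf d(v_j)|$ on $\mathscr V$. Comparing with $v_j$, we get
\begin{equation}\label{eq-penalty}
E(w_j)+2\Lambda_0|\mathbf d(w_j)-\mathbf d(v_j)|\le E(v_0).
\end{equation}
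The last two inequalities give $\mathbf d(w_j)\le2\mathbf d(v_j)\to0$.

In balls of radius less than $a/2$, the sets $\{w_j=1\}$ are almost minimizers of perimeter, with uniform constants. By the regularity theory for such sets \cite[Chapter 26]{maggi}, after vertical translations, $\Sigma_{w_j}\to\Sigma_{v_0}$ in $C^1$. So, for large $j$, $\Sigma_{w_j}$ is the graph of $u+\phi_j$, where $\phi_j$ is a real function on $M$. The area integrand is strictly convex and $u$ is a critical point. Hence $E(w_j)\ge E(v_0)$, with equality only if $\phi_j$ is constant. Now \eqref{eq-penalty} forces $\mathbf d(v_j)=\mathbf d(w_j)=0$, a contradiction.
\end{proof}

\subsection{Sweepouts}
Fix a smooth triangulation of $M$, and send its vertices to distinct points of $\C$, no three of which are collinear. Extending affinely, we get a Lipschitz map $f:M\to\C$ of rank two on each $n$-simplex. In particular, the measure $f_*\vol$ has bounded density and compact support.

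Given $k\ge1$ and $z=(z_0,\dots,z_k)\in\s^{2k+1}\subset\C^{k+1}$, set
\[
g_z:=\sum_{j=0}^kz_jf^j,\qquad v_z(x,t):=\sign\re\big(g_z(x)e^{-i\pi t/a}\big).
\]
Since $v_{-z}=-v_z$, the rule $[z]\mapsto\Sigma_{v_z}$ defines a map $\Phi_k$ on $\R P^{2k+1}$.

Recall that the $\mathbf F$-topology on cycles is that of simultaneous flat and varifold convergence.

\begin{lemma}\label{lem-upper}
The map $\Phi_k$ takes values in $\mathscr Z$ and is continuous in the $\mathbf F$-topology. Moreover, $E(v_z)\le Ck^2a^2|\log a|$ for all $z\in\s^{2k+1}$.
\end{lemma}

\begin{proof}
The zero set of $g_z$ is a finite union of polyhedra of dimension at most $n-2$. So its product with $\s_a$ is $\HH^n$-null. Over its complement, the jump set of $v_z$ is the locally Lipschitz graph of $(a/\pi)\arg g_z+a/2$. Therefore,
\begin{equation}\label{eq-Evz}
E(v_z)=\int_M\Psi\Big(\frac a\pi|d\arg g_z|\Big),\qquad\Psi(s):=\sqrt{1+s^2}-1.
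\end{equation}
Let $\zeta_1,\dots,\zeta_{k'}$, $k'\le k$, be the roots of the polynomial $\sum z_j\zeta^j$. Then
\[
|d\arg g_z|\le C\sum_j|f-\zeta_j|^{-1}.
\]
The function $\Psi$ is convex and $\Psi(ks)\le k^2\Psi(s)$, so that $\Psi(s_1+\dots+s_k)\le k\sum\Psi(s_j)$. Also, $\Psi(s)\le\min\{s,s^2\}$. Hence
\[
E(v_z)\le Ck^2\sup_{\zeta_0\in\C}\int_{f(M)}\min\Big\{\frac a{|\zeta-\zeta_0|},\frac{a^2}{|\zeta-\zeta_0|^2}\Big\}\,d\HH^2(\zeta)\le Ck^2a^2|\log a|.
\]

If $z_j\to z$, then $v_{z_j}\to v_z$ and $d\arg g_{z_j}\to d\arg g_z$ almost everywhere. The forms $d\arg g_{z_j}$ are bounded in $L^{3/2}$, so \eqref{eq-Evz} gives $E(v_{z_j})\to E(v_z)$. Convergence in $L^1$ and in area implies $\mathbf F$-convergence, by Reshetnyak's continuity theorem.
\end{proof}

Let $\Pi_k$ be the class of $\mathbf F$-continuous maps $\Phi:\R P^{2k+1}\to\mathscr Z$ which are homotopic to $\Phi_k$ in the flat topology, and define
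\[
\mathbf E_k(a):=\inf_{\Phi\in\Pi_k}\ \max_{y\in\R P^{2k+1}}E(\Phi(y)).
\]
By the homotopy lifting property, each $\Phi\in\Pi_k$ lifts to a continuous odd map $\widehat\Phi:\s^{2k+1}\to\mathscr V$. The Borsuk--Ulam theorem then gives:
\begin{equation}\label{eq-BU}
\text{every continuous odd map }\mathscr V\to\C^k\text{ has a zero on the image of }\widehat\Phi.
\end{equation}

\begin{lemma}\label{lem-lower}
$\mathbf E_k(a)\ge c\min\{1,k^{2/n}a^2\}$.
\end{lemma}

\begin{proof}
Choose $k$ disjoint balls of radius $ck^{-1/n}$ whose union $\Omega$ has volume at least $c$. Given $\Phi\in\Pi_k$, by \eqref{eq-BU} there is $v$ in the image of $\widehat\Phi$ such that $U_v$ has mean zero on each ball. Write $E=E(v)$. We have $\vol\{m\ne1\}\le E$ and $\int_{\Sigma_v}|N^h|^2\le2E$. So the Poincar\'e inequality, \eqref{eq-DU} and the Cauchy--Schwarz inequality give
\[
c-E\le\int_\Omega|U_v|\le Ck^{-1/n}|DU_v|(M)\le Ck^{-1/n}a^{-1}\sqrt{E(\vol(M)+E)}.
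\]
The lemma follows.
\end{proof}

\subsection{The Min-Max Hypersurfaces}
We use the min-max theorem of Almgren, Pitts and Schoen--Simon \cite{pitts,schoen-simon}, in the continuous form given by Marques and Neves \cite[Section 3]{marques-neves}. For a homotopy class $\Pi$ of families of mod $2$ cycles with positive width $L$, in a closed manifold of dimension between $3$ and $7$, it states the following. There exist $\Phi^i\in\Pi$ with maximal area tending to $L$, and parameters $y_i$, such that the cycles $\Phi^i(y_i)$ converge as varifolds to
\[
W=\sum_\alpha m_\alpha\Sigma_\alpha,\qquad\sum_\alpha m_\alpha|\Sigma_\alpha|=L.
\]
Here the $m_\alpha$ are positive integers, and the $\Sigma_\alpha$ are disjoint closed connected smooth embedded minimal hypersurfaces.

\begin{proposition}\label{prop-minmax}
Assume that $n\le6$ and that $\mathbf E_k(a)<\min\{c_1a,\vol(M)\}$. Then there is a helicoid of period $a$ whose excess equals $\mathbf E_k(a)$.
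\end{proposition}

\begin{proof}
Apply the min-max theorem to $\Pi_k$, for which $L=\vol(M)+\mathbf E_k(a)$. By \eqref{eq-area}, every cycle of $\mathscr Z$ satisfies $\push(|\Theta|\,\HH^n)\ge\vol$, and this inequality passes to varifold limits. So, counted with multiplicity, $W$ has at least one point over almost every point of $M$.

Since $L<2\vol(M)$, it has exactly one point over a set of positive measure. Hence one of its components, say $\Sigma$, is odd and has multiplicity one. As $|\Sigma|\ge\vol(M)$, the other components have total area at most $\mathbf E_k(a)<c_1a$. By Lemma \ref{lem-area}, there are none. Thus, $W=\Sigma$ and $E(\Sigma)=\mathbf E_k(a)$.

It remains to show that $\Sigma$ has a vertical point. Otherwise, $\Sigma$ is a one-sheeted covering of $M$, that is, a smooth minimal graph. Write $\Phi^i(y_i)=\Sigma_{v_i}$, with $v_i$ in the image of $\widehat\Phi^i$. Along a subsequence, $v_i\to v_0$ in $\mathscr V$. The cycle $\Sigma_{v_0}$ is nonzero and is supported in $\Sigma$, so it equals $\Sigma$ by the constancy theorem.

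Let $\mathbf d$ and $\delta$ be as in Lemma \ref{lem-localmin}, and consider the continuous odd function
\[
\mathcal L(v):=\int_MU_v\overline{U_{v_0}}.
\]
On the translates of $v_0$, one has $|\mathcal L|=\vol(M)$. Decreasing $\delta$, we can assume that $\mathcal L(v)\ne0$ whenever $\mathbf d(v)\le\delta$. By \eqref{eq-BU}, the image of $\widehat\Phi^i$ contains a point where $\mathbf d>\delta$. This image is connected and $\mathbf d(v_i)\to0$. So, for large $i$, it contains some $w_i$ with $\mathbf d(w_i)=\delta$. A subsequence of $(w_i)$ converges to a function $w\in\mathscr V$ such that
\[
\mathbf d(w)=\delta\qquad\text{and}\qquad E(w)\le\mathbf E_k(a)=E(v_0).
\]
This contradicts Lemma \ref{lem-localmin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-existence}]
By Lemma \ref{lem-upper}, $\mathbf E_1(a)\le Ca^2|\log a|$. So Proposition \ref{prop-minmax} applies for $k=1$ and small $a$. Together with Corollary \ref{cor-gap} and Theorem \ref{th-limit}, this proves (i).

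For (ii), define $\beta_1=0$, $\beta_{i+1}=n(\beta_i+1)$ and $k_i=\lceil|\log a|^{\beta_i}\rceil$. Then, for $i\le l$ and as $a\to0$,
\[
k_i^2a^2|\log a|=o(a)\qquad\text{and}\qquad k_i^2|\log a|=o\big(k_{i+1}^{2/n}\big).
\]
By Lemmas \ref{lem-upper} and \ref{lem-lower}, for small $a$,
\[
\mathbf E_{k_1}(a)<\mathbf E_{k_2}(a)<\dots<\mathbf E_{k_l}(a)<\min\{c_1a,\vol(M)\}.
\]
Proposition \ref{prop-minmax} now gives $l$ helicoids of distinct areas. Their preimages in $M\times\R$ have distinct linear rates of area growth, so they are pairwise noncongruent.
\end{proof}

\begin{remark}
If $H^1(M;\R)=0$, then $h=0$ in Theorem \ref{th-limit}. In this case, the whole normalized excess of the helicoids $\Sigma_a$ concentrates on the limit axis.
\end{remark}

\section{Helicoids with a Prescribed Axis}\label{sec-prescribed}

We now turn to a partial converse of Theorem \ref{th-limit}. A closed minimal submanifold is \emph{strictly stable} if its second variation of area is positive definite.

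\begin{theorem}\label{th-prescribed}
Let $M^n$ be closed, connected and oriented, $3\le n\le6$. Let $\Gamma^{n-2}\subset M$ be a nonempty closed oriented embedded minimal submanifold which is strictly stable and null-homologous over $\Z$. Then, for every sufficiently small $a$, there is a helicoid $\Sigma_a$ of period $a$ which locally minimizes area mod $2$ in $M\times\s_a$, such that, as $a\to0$, the axes of $\Sigma_a$ converge to $\Gamma$ in the Hausdorff sense and the excess measures satisfy
\[
\frac{\mu_a}{a^2|\log a|}\longrightarrow\frac1\pi\,\HH^{n-2}|_\Gamma.
\]
\end{theorem}

For an $(n-2)$-current $T$ in $M$, let $\|T\|_*$ be its norm as a functional on $C^1$ forms. For $W=W^1+iW^2\in W^{1,2}(M;\C)$, we regard the Jacobian $JW:=\pi^{-1}dW^1\wedge dW^2$ as an $(n-2)$-current. Integration by parts gives
\begin{equation}\label{eq-jacobian}
\|JW-JW'\|_*\le C\|W-W'\|_2\big(\|dW\|_2+\|dW'\|_2\big).
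\end{equation}
For an open set $O\subset M$, write
\[
G_\epsilon(W;O):=\int_O\Big(\frac12|dW|^2+\frac{(1-|W|^2)^2}{4\epsilon^2}\Big).
\]
We shall need two known results.
\begin{itemize}
\item[(A)] (Jerrard--Soner \cite{jerrard-soner}, Alberti--Baldo--Orlandi \cite{abo}.) Suppose that $\epsilon_j\to0$, $|W_j|\le1$ and $G_{\epsilon_j}(W_j;M)=O(|\log\epsilon_j|)$. Then a subsequence of $JW_j$ converges in $\|\cdot\|_*$ to an integral cycle $T$, and, for every open set $O$,
\[
\pi\|T\|(O)\le\liminf\,|\log\epsilon_j|^{-1}G_{\epsilon_j}(W_j;O).
\]
This is stated there for Euclidean domains. Being local, it carries over to $M$ by means of almost isometric charts.
\item[(B)] (Inauen--Marchese \cite{inauen-marchese}.) A closed oriented strictly stable minimal submanifold has strictly less mass than every other integral cycle which is sufficiently close to it in the flat norm.
\end{itemize}

Using the heat semigroup of $M$, we define the \emph{vorticity} of $v\in\mathscr V$ as
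\[
\mathbf J(v):=J\big(e^{a^2\Delta}U_v\big).
\]
It depends continuously on $v$. For any $W\in W^{1,2}(M;\C)$, the spectral theorem gives
\begin{align*}
\|e^{a^2\Delta}U_v-W\|_2&\le\|U_v-W\|_2+a\|dW\|_2,\\
\|d\,e^{a^2\Delta}U_v\|_2&\le a^{-1}\|U_v-W\|_2+\|dW\|_2.
\end{align*}
So, by \eqref{eq-jacobian},
\begin{equation}\label{eq-vorticity}
\|\mathbf J(v)-JW\|_*\le Ca\big(\|dW\|_2+a^{-1}\|U_v-W\|_2\big)^2.
\end{equation}

\begin{lemma}\label{lem-liminf}
Let $a_j\to0$, and let $v_j$ belong to the space $\mathscr V$ of period $a_j$. Assume that the excess measures of $\Sigma_{v_j}$, divided by $a_j^2|\log a_j|$, converge to a finite measure $\mu_\infty$. Then a subsequence of $\mathbf J(v_j)$ converges in $\|\cdot\|_*$ to an integral cycle $T$ such that $\|T\|\le\pi\mu_\infty$.
\end{lemma}

\begin{proof}
We drop the index $j$ and write $U=U_v$, $\Sigma=\Sigma_v$ and $E=E(v)$. Fix an integer $L\ge1$. Since
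\[
\sum_{i\ge1}2^{-i}\int_{\Sigma\cap\{|N^h|>2^{-i}\}}|N^h|\le2\int_\Sigma|N^h|^2\le4E,
\]
there is $\theta=2^{-i}$, with $L\le i\le2L$, such that
\[
\theta\int_{\Sigma\cap\{|N^h|>\theta\}}|N^h|\le\frac{4E}L.
\]
Where $|N^h|\le\theta$, we have $|N^h|\le2\theta|\Theta|$. Hence, by \eqref{eq-area} and \eqref{eq-DU},
\[
|DU|\le\frac\pi a(2\theta\vol+\beta),\qquad\beta:=\push\big(|N^h|\,\HH^n|_{\Sigma\cap\{|N^h|>\theta\}}\big)+2\theta(m-1)\vol.
\]

Let $F$ be the union of $\{m\ne1\}$ with the set where the maximal function of $\beta$ exceeds $2\theta$. By the weak type inequality,
\begin{equation}\label{eq-F}
\theta^2\vol(F)\le C\theta\beta(M)+\theta^2E\le CE/L.
\end{equation}
Off $F$, the maximal function of $|DU|$ is at most $4\pi\theta/a$. So, after discarding a null set, $U$ is $(C\theta/a)$-Lipschitz on $M\setminus F$ (see \cite[Section 6.6.2]{evans-gariepy}). Extend it to a $(C\theta/a)$-Lipschitz function $W$ on $M$ with $|W|\le1$.

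At almost every point of $M\setminus F$, the set $\Sigma$ has a single sheet, of some slope $s$, and the density of $\mu$ is $\Psi(s)$. At such a point, $|W|=1$ and $(a/\pi)|dW|\le\min\{s,4\theta\}$. Thus, there,
\[
\frac12|dW|^2\le(1+C\theta^2)\frac{\pi^2}{a^2}\Psi(s).
\]
On $F$ we use \eqref{eq-F}. Taking $\epsilon=a|\log a|$, we obtain, for every open set $O$,
\begin{equation}\label{eq-compare}
G_\epsilon(W;O)\le\frac{\pi^2}{a^2}\Big(\mu(O)+\frac{CE}L\Big)+\frac{C\,16^LE}{a^2|\log a|^2}.
\end{equation}
The last term tends to zero, and $|\log\epsilon|/|\log a|\to1$. Moreover, $\|U-W\|_2^2\le4\vol(F)\le C\,16^LE$. So \eqref{eq-vorticity} gives $\|\mathbf J(v)-JW\|_*\to0$.

By (A), a subsequence of $\mathbf J(v_j)$ converges to an integral cycle $T$. Along this subsequence, (A) and \eqref{eq-compare} give, for every $L$,
\[
\|T\|(O)\le\pi\mu_\infty(\overline O)+C\mu_\infty(M)/L.
\]
Letting $L\to\infty$ concludes the proof.
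\end{proof}

\begin{proof}[Proof of Theorem \ref{th-prescribed}]
By (B) and the Federer--Fleming compactness theorem, there is $\delta>0$ such that $\Gamma$ is the only integral cycle $T$ with $\|T-\Gamma\|_*\le\delta$ and mass at most $\HH^{n-2}(\Gamma)$. Consider the closed set
\[
\mathscr O_a:=\{v\in\mathscr V\,;\,\|\mathbf J(v)-\Gamma\|_*\le\delta\}.
\]

The complex line bundle dual to $\Gamma$ is trivial, because $\Gamma$ is null-homologous. So there is a smooth $f:M\to\C$ with $f^{-1}(0)=\Gamma$, whose differential is isometric on the normal bundle. We choose its orientation so that the Jacobians of $W_a=f/\max\{|f|,a\}$ converge to $\Gamma$. Let $v^f=\sign\re(fe^{-i\pi t/a})$. Then $U_{v^f}=f/|f|$, and
\[
\|U_{v^f}-W_a\|_2=O(a),\qquad\|dW_a\|_2^2=O(|\log a|).
\]
By \eqref{eq-vorticity}, $\mathbf J(v^f)\to\Gamma$. Hence $v^f\in\mathscr O_a$ for small $a$.

Let $v_a$ minimize $E$ on $\mathscr O_a$, and set $\Sigma_a=\Sigma_{v_a}$. By \eqref{eq-model},
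\[
E(\Sigma_a)\le\frac{a^2|\log a|}\pi\,\HH^{n-2}(\Gamma)+O(a^2).
\]
Consider any subsequential limit $\mu_\infty$ of $\mu_a/(a^2|\log a|)$, and let $T$ be the cycle given by Lemma \ref{lem-liminf}. Then $\|T-\Gamma\|_*\le\delta$, and the mass of $T$ is at most $\pi\mu_\infty(M)\le\HH^{n-2}(\Gamma)$. So $T=\Gamma$. Since $\|T\|\le\pi\mu_\infty$, it follows that $\pi\mu_\infty=\HH^{n-2}|_\Gamma$. As the subsequence was arbitrary, the normalized excess measures converge as stated, and $\mathbf J(v_a)\to\Gamma$.

In particular, for small $a$, the function $v_a$ is an interior point of $\mathscr O_a$. So it minimizes perimeter in all sufficiently small balls. Since $n+1\le7$, the cycle $\Sigma_a$ is a smooth embedded minimal hypersurface. It has an odd component, and the remaining components have total area at most $E(\Sigma_a)<c_1a$. By Lemma \ref{lem-area}, $\Sigma_a$ is connected.

Finally, we apply Theorem \ref{th-limit}. Its item (i) shows that $h=0$ and $S=\Gamma$ along any subsequence. By its item (ii), the axes of $\Sigma_a$ converge to $\Gamma$. In particular, they are nonempty for small $a$, and $\Sigma_a$ is a helicoid.
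\end{proof}

Any closed embedded submanifold of codimension two becomes minimal and strictly stable after a conformal change of metric. It suffices to take a conformal factor whose normal gradient cancels the mean curvature and whose normal Hessian is large. Therefore, a limit axis can be knotted or linked in any way.

\begin{corollary}
Let $M^n$ be closed, connected and oriented, $3\le n\le6$, and let $\Gamma^{n-2}\subset M$ be a nonempty closed oriented embedded submanifold, null-homologous over $\Z$. Then every conformal class of $M$ contains a metric for which $\Gamma$ is the Hausdorff limit of the axes of a family of helicoids of $M\times\R$.
\end{corollary}

\end{document}
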